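\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thmintro}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\Hh}[1]{\mathcal H_{\CC}^{#1}}
\newcommand{\dH}[1]{\partial\mathcal H_{\CC}^{#1}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\GG}{\Gamma\backslash G}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Inscribed Angles and Maximal Representations]
{Inscribed Angles and Maximal Representations in Complex Hyperbolic Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

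\begin{document}

\begin{abstract}
We give a short proof of the theorem of Burger--Iozzi and Koziarz--Maubon
that a maximal representation of a lattice in $\SU(p,1)$, $p\geq2$, into
$\PU(q,1)$ comes from a holomorphic or antiholomorphic isometric embedding
of complex hyperbolic spaces. The lattice need not be cocompact.

The main step reads Cartan's angular invariant as an angle of a Euclidean
triangle and applies Moore's ergodicity theorem once. It replaces the
measurable Cartan theorem, and uses neither harmonic maps nor a
rationality theorem for boundary maps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\Hh n$ be complex hyperbolic $n$-space, with the metric of holomorphic
sectional curvature $-1$ and K\"ahler form $\omega_n$. Integration of
$\omega_n$ over geodesic triangles defines the bounded K\"ahler class
$\kappa_n^{\rm b}\in{\rm H}^2_{\rm cb}(\PU(n,1),\RR)$. If $\Gamma$ is a
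lattice in $G:=\SU(p,1)$ and $\rho:\Gamma\to\PU(q,1)$ is a homomorphism,
the pullback of $\kappa_q^{\rm b}$ gives rise to a bounded $2$-form
$\omega_\rho$ on $\Gamma\backslash\Hh p$ (see \S~\ref{subsec:invariant}).
Burger and Iozzi \cite{BI} use the ${\rm L}^2$ scalar product of forms to
attach to $\rho$ the number
\begin{equation}\label{eq:irho}
i_\rho:=\frac{(\omega_\rho,\omega_p)_{{\rm L}^2}}{(\omega_p,\omega_p)_{{\rm L}^2}}\,.
\end{equation}
It lies in $[-1,1]$, and $\rho$ is called \emph{maximal} if $i_\rho=\pm1$.
Our purpose is to give a simple proof of their rigidity theorem.

\begin{thmintro}[{\cite[Theorem~6]{BI}}]\label{thm:main}
Suppose that $p\geq2$, that $\Gamma$ is any lattice in $\SU(p,1)$, and that
$\rho:\Gamma\to\PU(q,1)$ satisfies $i_\rho=1$ (respectively $i_\rho=-1$).
Then $\rho$ admits an equivariant holomorphic (respectively
antiholomorphic) isometric embedding $F:\Hh p\to\Hh q$.
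\end{thmintro}

For cocompact lattices, rigidity of this kind is due to Goldman and Millson
\cite{GM} in its local form and to Corlette \cite{Corlette} in its global
form; closed surface groups were treated by Toledo \cite{Toledo}. There are
two approaches to Theorem~\ref{thm:main} for general lattices. Koziarz and
Maubon \cite{KM} construct an equivariant map of finite energy by a study
of the cusps, deform it to a harmonic map, and apply a Bochner formula.
Burger and Iozzi \cite{BI} (see also \cite{BI07,BI08}) show that the
measurable boundary map $\varphi:\dH p\to\dH q$ sends chains to chains,
a \emph{chain} being the boundary of a complex geodesic. They then classify
such maps by a measurable version of a theorem of Cartan \cite{Cartan},
whose proof needs an induction on $p$, a reduction to $q=2$ and a
measurable form of the complete quadrilateral construction. Pozzetti
\cite{Pozzetti} found another treatment of chain preserving maps with
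Zariski dense image: they are rational along almost every chain, and hence
rational. Her theorem is stated for targets of higher rank; see
\cite[\S~6.4]{BFMS} for its use in rank one.

We too start from the boundary map, but we do not classify chain
preserving maps. Let $c_n:(\dH n)^3\to[-1,1]$ be Cartan's angular
invariant and $\mu$ the invariant probability measure on $\GG$. The first
step is the following formula.

\begin{thmintro}\label{thm:intro-formula}
Let $p\geq2$ and let $\rho$ be nonelementary. For every
$\xi_1,\xi_2,\xi_3\in\dH p$, the function
\begin{equation}\label{eq:theta-intro}
g\longmapsto c_q\big(\varphi(g\xi_1),\varphi(g\xi_2),\varphi(g\xi_3)\big)
\end{equation}
on $(\GG,\mu)$ has mean value $i_\rho\,c_p(\xi_1,\xi_2,\xi_3)$.
\end{thmintro}

This statement is known. It is proven in \cite{BI} for almost every triple
and, by means of resolutions on fibered products, for almost every triple
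on a chain. Pozzetti \cite[\S~2]{Pozzetti} passed from almost all triples
to all triples of distinct points, adapting an argument of Bucher from
\cite{BBI}. Here we obtain it directly from Cauchy's functional equation.

As in \cite{BI}, it follows that if $i_\rho=1$ then $\varphi$ preserves
chains and their orientation. The new point is that the formula can be used
a second time, on the triples which are \emph{not} on a chain.

\begin{thmintro}\label{thm:intro-constant}
If $p\geq2$ and $i_\rho=1$, then for every triple the function
\eqref{eq:theta-intro} is almost everywhere equal to its mean value
$c_p(\xi_1,\xi_2,\xi_3)$.
\end{thmintro}

Here is the reason. The chains through a point $\infty\in\dH n$ are the
vertical lines in the Heisenberg group, and they form a Euclidean space
$\CC^{n-1}$. If $x_1,x_2,x_3$ lie in this order on a chain which misses
$\infty$, their vertical lines are the vertices of a triangle in
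$\CC^{n-1}$, and $c_n(\infty,x_1,x_2)$ is determined by the angle at the
third vertex. A vertical translation of $x_1,x_2,x_3$ does not move the
three vertical lines. As $\varphi$ preserves chains, it does not move the
triangle in the target either. The function \eqref{eq:theta-intro} is thus
invariant under a unipotent element, and Moore's theorem makes it constant.
Theorem~\ref{thm:main} then follows by linear algebra.

One has to know that the triangle in the target does not collapse to a
point, that is, that $\varphi$ does not take its values in a single chain.
For this we give a shortened form of the argument in \cite[\S~6]{BI}. Its
two ideas are taken from there: preimages of arcs contain open sets, and
the cohomological dimension of $\Gamma$ is too large for a Fuchsian group.
The projection to $\CC^{n-1}$ is also a familiar tool
\cite{Cartan,Goldman,BI}, and the comparison of a chain with its vertical
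translates appears in Pozzetti's proof of rationality
\cite[\S~4]{Pozzetti}. What we add is the observation that, together with
ergodicity and Theorem~\ref{thm:intro-formula}, this comparison gives all
the Cartan invariants at once, for all $p$ and $q$.

\medskip
\noindent
{\it Organization of the Paper:} The facts which we quote are listed in
\S~\ref{sec:prelim}; none of them involves maximality.
Theorem~\ref{thm:intro-formula} is Theorem~\ref{thm:formula}, the case of a
single chain is excluded in Proposition~\ref{prop:image},
Theorem~\ref{thm:intro-constant} is Theorem~\ref{thm:constant}, and
Theorem~\ref{thm:main} is deduced in \S~\ref{sec:proof}. The appendix
checks a normalizing constant.

\section{Preliminaries on Chains, Boundary Maps and Lattices}\label{sec:prelim}

This section fixes the notation, states the standard results on which we
rely, and proves the inscribed angle lemma. Throughout the paper $p\geq2$
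and $\Gamma$ is a lattice in $G=\SU(p,1)$.

\subsection{Chains and the Cartan Invariant}
We give $\CC^{n+1}=\CC\times\CC^{n-1}\times\CC$ the Hermitian form
\[
\big\la(a,z,b),(a',z',b')\big\ra:=a\bar b'+b\bar a'-2\,z\cdot\bar z'\,,
\]
which has one positive and $n$ negative squares. The points of $\Hh n$ are
the positive lines and those of $\dH n$ are the isotropic lines. A chain
consists of the isotropic lines in an indefinite plane, so that two
distinct points lie on exactly one chain. The Cartan invariant of three
distinct points $\xi_j=\CC v_j$ is
\[
c_n(\xi_1,\xi_2,\xi_3):=\frac2\pi
\arg\big(\la v_1,v_2\ra\la v_2,v_3\ra\la v_3,v_1\ra\big)\,,
\]
and $c_n:=0$ if two of the points coincide. Its classical properties are
the following \cite[\S~7.1]{Goldman}.
\begin{enumerate}
\item[(C1)] The function $c_n$ is alternating and $\PU(n,1)$-invariant,
takes values in $[-1,1]$, and satisfies everywhere the cocycle identity
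\[
c_n(\xi_1,\xi_2,\xi_3)=c_n(\xi_0,\xi_1,\xi_2)+c_n(\xi_0,\xi_2,\xi_3)
+c_n(\xi_0,\xi_3,\xi_1)\,.
\]
\item[(C2)] One has $c_n=\pm1$ exactly on the triples of distinct points of
a chain, and the sign gives their cyclic order. We call a triple
\emph{positive} if $c_n=1$.
\item[(C3)] Two triples of distinct points with the same Cartan invariant
lie in the same $\SU(n,1)$-orbit.
\end{enumerate}

Let $\infty$ be the line spanned by $\hat\infty:=(0,0,1)$; by a choice of
coordinates this can be any given boundary point. Every other point $x$ of
$\dH n$ has a unique lift $\hat x=(1,z,|z|^2+it)$ with
$(z,t)\in\CC^{n-1}\times\RR$. We write $x=(z,t)$ and call $z$ the
\emph{projection} of $x$. For distinct points $x=(z,t)$ and $x'=(z',t')$ we
have $\la\hat x,\hat\infty\ra=1$ and
\begin{equation}\label{eq:heis}
\begin{aligned}
\la\hat x,\hat x'\ra&=|z-z'|^2+i\big(t-t'-2\Im(z\cdot\bar z')\big)\,,\\
c_n(\infty,x,x')&=\tfrac2\pi\arg\la\hat x,\hat x'\ra\,.
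\end{aligned}
\end{equation}
In particular $\infty,x,x'$ lie on a chain if and only if $z=z'$.

\begin{lemma}[Inscribed angle]\label{lem:angle}
Let $x_j=(z_j,t_j)$, $j=1,2,3$, be a positive triple with $z_1\neq z_2$.
Then $z_1,z_2,z_3$ are the vertices of a nondegenerate Euclidean triangle,
and if $\alpha_3$ is its angle at $z_3$,
\[
c_n(\infty,x_1,x_2)=1-\frac{2\alpha_3}\pi\,.
\]
\end{lemma}

\begin{proof}
Write $\hat x_3=a\hat x_1+b\hat x_2$, where $ab\neq0$ and $a+b=1$. The
number $k:=\la\hat x_1,\hat x_2\ra$ has positive real part. The product
which defines $c_n(x_1,x_2,x_3)$ equals $|k|^2\,\bar a\,b\,\bar k$ and has
argument $\pi/2$, so that $\arg(b/a)=\pi/2+\arg k\in(0,\pi)$. Since
\[
z_1-z_3=b\,(z_1-z_2)\qquad\text{and}\qquad z_2-z_3=-a\,(z_1-z_2)\,,
\]
the triangle is nondegenerate and $\alpha_3=\pi-\arg(b/a)=\pi/2-\arg k$.
Now apply \eqref{eq:heis}.
\end{proof}

\subsection{The Invariant $i_\rho$ and the Boundary Map}\label{subsec:invariant}
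We spell out the definition in \cite[\S~4]{BI}. By \cite{BM}, the space
${\rm H}^2_{\rm b}(\Gamma,\RR)$ is canonically identified with the space of
alternating $\Gamma$-invariant cocycles in ${\rm L}^\infty((\dH p)^3)$. Let
$c_\rho$ be the cocycle which corresponds to the pullback of
$\kappa_q^{\rm b}$. For $x\in\Hh p$ let $\nu_x$ be the visual probability
measure on $\dH p$. Fix a basepoint $0$ and put
$e^\xi(x):=\frac{d\nu_x}{d\nu_0}(\xi)$. Each $c\in{\rm L}^\infty((\dH p)^3)$
defines a $2$-form
\[
\delta(c):=\int c(\xi_0,\xi_1,\xi_2)\,e^{\xi_0}\,de^{\xi_1}\wedge de^{\xi_2}
\;d\nu_0^3(\xi_0,\xi_1,\xi_2)
\]
on $\Hh p$. Since $g_*\nu_x=\nu_{gx}$, we have
\begin{equation}\label{eq:equiv}
g^*\delta(c)=\delta(c\circ g)\qquad\text{for all }g\in G\,,
\end{equation}
and evaluation at $0$ shows that $\delta(c)$ is bounded. The form in
\eqref{eq:irho} is $\omega_\rho:=\delta(c_\rho)$. (In \cite{BI} it is
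replaced by its harmonic part, which has the same scalar product with the
harmonic form $\omega_p$.) We shall need one value of $\delta$, which is
computed in the appendix.

\begin{lemma}\label{lem:norm}
$\delta(\pi c_p)=\omega_p$.
\end{lemma}

The homomorphism $\rho$ is \emph{elementary} if $\rho(\Gamma)$ has a finite
orbit in $\Hh q\cup\dH q$. It then factors through a closed amenable
subgroup, so that $c_\rho=0$ and $i_\rho=0$. For nonelementary $\rho$ we
use two general facts.
\begin{enumerate}
\item[(B1)] There is a Borel map $\varphi:\dH p\to\dH q$ with
$\varphi(\gamma\xi)=\rho(\gamma)\varphi(\xi)$ for all $\gamma\in\Gamma$ and
almost all $\xi$ \cite{BMozes}.
\item[(B2)] Any such map computes the pullback: almost everywhere,
$c_\rho(\xi_1,\xi_2,\xi_3)
=\pi c_q\big(\varphi(\xi_1),\varphi(\xi_2),\varphi(\xi_3)\big)$
\cite{BI02,BI04}.
\end{enumerate}
We write $\varphi_g(\xi):=\varphi(g\xi)$. Null sets always refer to the
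Haar or Lebesgue measure class. The orbit map $g\mapsto g\xi$ is a
submersion, so for \emph{every} $\xi$ the identity
$\varphi_{\gamma g}(\xi)=\rho(\gamma)\varphi_g(\xi)$ holds for almost every
$g$. Thus \eqref{eq:theta-intro} defines an element of
${\rm L}^\infty(\GG)$ for every triple.

\subsection{Lattices}
The properties of $\Gamma$ which enter the proof are these.
\begin{enumerate}
\item[(L1)] (Moore's theorem \cite{Moore}, \cite[Theorem~2.2.6]{Zimmer}.)
If $u\in G$ generates an unbounded subgroup, every element of
${\rm L}^\infty(\GG)$ invariant under right translation by $u$ is constant.
\item[(L2)] Every $\Gamma$-orbit in $\dH p$ is dense. Every sequence of
distinct elements of $\Gamma$ has a subsequence which converges pointwise
to a constant map on the complement of one point of $\dH p$.
\item[(L3)] $\Gamma$ has a torsionfree subgroup of cohomological dimension
at least $2p-1$.
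\end{enumerate}
For (L3), take a torsionfree subgroup $\Gamma_0$ of finite index by
Selberg's lemma. The manifold $\Gamma_0\backslash\Hh p$ is either closed
or has a cusp \cite{GR}, so $\Gamma_0$ contains the fundamental group of a
closed aspherical manifold of dimension $2p$ or $2p-1$.

\section{The Formula on All Triples}\label{sec:formula}

Our first use of Lemma~\ref{lem:angle} turns the cocycle identity into
Cauchy's functional equation.

\begin{thm}\label{thm:formula}
If $\rho$ is nonelementary, then for all $\xi_1,\xi_2,\xi_3\in\dH p$
\begin{equation}\label{eq:formula}
\int_{\GG}c_q\big(\varphi_g(\xi_1),\varphi_g(\xi_2),\varphi_g(\xi_3)\big)\,d\mu(g)
=i_\rho\,c_p(\xi_1,\xi_2,\xi_3)\,.
\end{equation}
\end{thm}

Since $|c_q|\leq1$, the formula on a positive triple gives $|i_\rho|\leq1$,
and in the case of equality it gives the following.

\begin{cor}\label{cor:chains}
Suppose that $i_\rho=1$, and fix three distinct points on a chain. For
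almost every $g$, their images under $\varphi_g$ are distinct, lie on a
chain and have the same cyclic order. In particular, if $\xi\neq\eta$ then
$\varphi_g(\xi)\neq\varphi_g(\eta)$ for almost every $g$.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Denote the left hand side of \eqref{eq:formula} by $m(\xi_1,\xi_2,\xi_3)$.
By (C1), $m$ is alternating and satisfies the cocycle identity everywhere.
It is $G$-invariant because $\mu$ is. As $p\geq2$, \eqref{eq:heis} shows
that $c_p$ takes every value in $[-1,1]$ on triples of distinct points.
Hence by (C3) there is an odd function $\chi:[-1,1]\to[-1,1]$ with
$m=\chi\circ c_p$. Put $\tau:=\chi(1)$.

If $e\in\CC^{p-1}$ is a unit vector, the points $(\lambda e,0)$ with
$|\lambda|=1$ form a chain. Its projection is a circle, in which we can
inscribe a triangle with any positive angles
$\alpha_1+\alpha_2+\alpha_3=\pi$. Apply the cocycle identity for $m$ to
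$\infty$ and to the three corresponding points of the chain, taken in
positive order. By Lemma~\ref{lem:angle} we get
\[
\tau=\sum_{j=1}^3\chi\Big(1-\frac{2\alpha_j}\pi\Big)\,.
\]
As $\chi$ is odd, this says that $f(\alpha):=\tau-\chi(1-2\alpha/\pi)$
satisfies
\[
f(\alpha_1)+f(\alpha_2)=f(\alpha_1+\alpha_2)
\qquad\text{if }\alpha_1,\alpha_2>0,\ \alpha_1+\alpha_2<\pi\,.
\]
A bounded solution of this equation is linear, and $f(\pi/2)=\tau$.
Therefore $\chi(s)=\tau s$, that is $m=\tau c_p$.

It remains to identify $\tau$. For a $2$-form $\Omega$ on $\Hh p$ let
$\ell(\Omega):=(\Omega,\omega_p)_0/(\omega_p,\omega_p)_0$, where
$(\cdot,\cdot)_0$ is the scalar product at the basepoint. The invariance of
$\omega_p$, followed by \eqref{eq:equiv}, (B2) and Fubini's theorem, gives
\[
i_\rho=\int_{\GG}\ell(g^*\omega_\rho)\,d\mu(g)
=\int_{\GG}\ell\big(\delta(c_\rho\circ g)\big)\,d\mu(g)
=\ell\big(\delta(\pi m)\big)\,,
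\]
and the last term is $\tau$ by Lemma~\ref{lem:norm}.
\end{proof}

\section{The Image of the Boundary Map}\label{sec:image}

Here we rule out the one situation in which Lemma~\ref{lem:angle} says
nothing in the target.

\begin{prop}\label{prop:image}
If $i_\rho=1$, there is no chain in $\dH q$ which contains $\varphi(\xi)$
for almost every $\xi$.
\end{prop}

\begin{proof}
Suppose that $C$ is such a chain. For an open set $O\subset\dH p$ let
$L(O)\subset C$ be the essential image of $\varphi|_O$, that is the support
of $\varphi_*(\nu_0|_O)$. The closed set $L:=L(\dH p)$ is
$\rho(\Gamma)$-invariant, and it has at least three points by
Corollary~\ref{cor:chains}. Hence $\rho(\Gamma)$ preserves $C$ and the
complex geodesic $D$ which it bounds. We prove two incompatible claims.

\begin{claim}
$L(O)=L$ for every nonempty open set $O$.
\end{claim}

A torsionfree group which acts properly discontinuously on the disc $D$ has
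cohomological dimension at most $2<2p-1$. So by (L3) there are distinct
$\gamma_k\in\Gamma$ such that $\rho(\gamma_k)|_D$ converges to an
automorphism $h$ of $D$. By (L2), after passing to a subsequence and
multiplying on the left by a fixed element of $\Gamma$, we may assume that
$\gamma_k\xi$ tends to a point of $O$ for all $\xi$ but one. For almost
every $\xi$ we then have
\[
\rho(\gamma_k)\varphi(\xi)=\varphi(\gamma_k\xi)\in L(O)
\qquad\text{for all large }k\,,
\]
so that $h\varphi(\xi)\in L(O)$. Thus $hL\subset L(O)$. But $hL=L$, since
$h$ is a limit of automorphisms which preserve $L$.

\begin{claim}
$L(O)\neq L$ for some nonempty open set $O$.
\end{claim}

Choose disjoint open arcs $I_1,I_2,I_3\subset C$ which meet $L$, numbered
so that $c_q=-1$ on $I_1\times I_2\times I_3$. The sets
$A_j:=\varphi^{-1}(I_j)$ have positive measure. Fix a positive triple
$(\xi_1,\xi_2,\xi_3)$ in $\dH p$, and a probability measure $\sigma$ in the
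Haar class on the stabilizer $P<G$ of $\xi_3$. Define
\[
\beta(g):=\int_P\one_{A_1}(gb\xi_1)\,\one_{A_2}(gb\xi_2)\,d\sigma(b)\,,
\qquad g\in G\,.
\]
Since $G$ is transitive on pairs of distinct points, $\int_G\beta>0$. Since
$P$ is transitive on $\dH p\setminus\{\xi_3\}$, the image of $\sigma$ under
$b\mapsto b\xi_j$ is absolutely continuous for $j=1,2$. As
$g\mapsto\one_{A_j}\circ g$ is continuous for convergence in measure, it
follows that $\beta$ is continuous. Therefore
$O:=\{g\xi_3:\beta(g)>0\}$ is open and nonempty.

For each $b\in P$ the triple $(b\xi_1,b\xi_2,\xi_3)$ is positive, so by
Corollary~\ref{cor:chains} its translate by $g$ lies outside
$A_1\times A_2\times A_3$ for almost every $g$. Integrating over $b$, we
find that $\beta(g)\one_{A_3}(g\xi_3)=0$ for almost every $g$. Hence
$O\cap A_3$ is a null set, and $L(O)$ misses $I_3$. This proves the second
claim and the proposition.
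\end{proof}

\section{An Application of Moore's Theorem}\label{sec:moore}

We come to the main step, which uses a configuration of seven points on
five chains. Let $u\in G$ be the unipotent element
$(a,z,b)\mapsto(a,z,b+ia)$. It fixes $\infty$ and acts on the other
boundary points as the vertical translation $u(z,t)=(z,t+1)$.

\begin{thm}\label{thm:constant}
Suppose that $i_\rho=1$ and fix $\xi_1,\xi_2,\xi_3\in\dH p$. Then for
almost every $g$
\[
c_q\big(\varphi_g(\xi_1),\varphi_g(\xi_2),\varphi_g(\xi_3)\big)
=c_p(\xi_1,\xi_2,\xi_3)\,.
\]
\end{thm}

\begin{proof}
Both sides vanish if two of the points coincide, and
Corollary~\ref{cor:chains} covers the other triples on a chain. After a
translation by an element of $G$ we may thus assume that the triple is
$(\infty,x_1,x_2)$, where $x_j=(z_j,t_j)$ and $z_1\neq z_2$. Put
\[
\Theta(g):=c_q\big(\varphi_g(\infty),\varphi_g(x_1),\varphi_g(x_2)\big)\,,
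\]
and choose $x_3$ so that $(x_1,x_2,x_3)$ is positive. For almost every $g$,
the conclusion of Corollary~\ref{cor:chains} holds for the five triples
\[
(x_1,x_2,x_3)\,,\qquad(ux_1,ux_2,ux_3)\,,\qquad
(\infty,x_j,ux_j)\quad(j=1,2,3)\,.
\]
Fix such a $g$ and take coordinates on $\dH q$ in which
$\varphi_g(\infty)=\infty$. By the last three triples, $\varphi_g(x_j)$ and
$\varphi_g(ux_j)$ differ from $\infty$ and have the same projection
$w_j\in\CC^{q-1}$. If $w_1=w_2$, then $|\Theta(g)|=|\Theta(gu)|=1$. If
$w_1\neq w_2$, then Lemma~\ref{lem:angle} applies to the images of the
first two triples and gives
\[
\Theta(g)=1-\frac{2\alpha}\pi=\Theta(gu)\,,
\]
where $\alpha\in(0,\pi)$ is the angle at $w_3$ of the triangle $w_1w_2w_3$.

So the function which equals $\Theta$ where $|\Theta|<1$, and equals $1$
elsewhere, is $u$-invariant. By (L1) it is almost everywhere constant. If
the constant is not $1$, then $\Theta$ is almost everywhere equal to its
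mean value, which is $c_p(\infty,x_1,x_2)$ by Theorem~\ref{thm:formula}.

It remains to exclude that $|\Theta|=1$ almost everywhere. Assume this, and
fix $s\in\RR$. By Corollary~\ref{cor:chains}, for almost every $g$ the
point $\varphi_g(z_1,s)$ lies on the chain through $\varphi_g(\infty)$ and
$\varphi_g(x_1)$, and by assumption so does $\varphi_g(x_2)$. By
\eqref{eq:heis}, the Cartan invariant of $\big(\infty,(z_1,s),x_2\big)$
runs through $(-1,1)$ as $s$ varies. By (C3), then, any given triple not on
a chain is sent into a chain by almost every $\varphi_g$. Fubini's theorem
now provides $g$, $\xi$ and $\eta$ such that
$\varphi_g(\xi)\neq\varphi_g(\eta)$ and the chain through these two points
contains $\varphi_g(\zeta)$ for almost every $\zeta$. This contradicts
Proposition~\ref{prop:image}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
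Since $i_\rho\neq0$, the homomorphism $\rho$ is nonelementary and has a
boundary map $\varphi$. Complex conjugation of $\CC^{q+1}$ induces an
antiholomorphic isometry $\iota$ of $\Hh q$ which changes the sign of
$c_q$. By \eqref{eq:formula}, replacing $(\rho,\varphi)$ with
$(\iota\rho\iota,\iota\varphi)$ changes the sign of $i_\rho$. It is
therefore enough to treat the case $i_\rho=1$.

By Corollary~\ref{cor:chains}, Theorem~\ref{thm:constant} and Fubini's
theorem, we can fix $g\in G$ with the following property: the triples
$(\infty,x,ux)$, for almost every $x$, and $(\infty,x,y)$, for almost every
$(x,y)$, are sent by $\varphi_g$ to triples of distinct points with the
same Cartan invariant. Take coordinates with $\varphi_g(\infty)=\infty$,
and let $v(x)\in\CC^{q+1}$ be the lift of $\varphi_g(x)$ with first
coordinate $1$. By \eqref{eq:heis} we have, almost everywhere,
\[
v(ux)=v(x)+i\,d(x)\,\hat\infty\qquad\text{and}\qquad
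\la v(x),v(y)\ra=r(x,y)\,\la\hat x,\hat y\ra\,,
\]
with $d(x)\in\RR$ and $r(x,y)=r(y,x)>0$. Since $u$ preserves null sets, we
may compute $\la v(ux),v(y)\ra$ in two ways, and we get almost everywhere
\[
r(ux,y)\big(\la\hat x,\hat y\ra+i\big)=r(x,y)\,\la\hat x,\hat y\ra+i\,d(x)\,.
\]
As $\Re\la\hat x,\hat y\ra>0$ almost everywhere, the real parts give
$r(ux,y)=r(x,y)$, and then the imaginary parts give $r(x,y)=d(x)$. Being
symmetric, $r$ is almost everywhere constant. After dividing $v$ by
$\sqrt r$ we have
\begin{equation}\label{eq:gram}
\la v(x),v(y)\ra=\la\hat x,\hat y\ra
\end{equation}
for almost every $(x,y)$. This also holds for $x=y$, where both sides
vanish.

By Fubini's theorem there are points $y_0,\dots,y_p$ whose lifts form a
basis of $\CC^{p+1}$, and such that \eqref{eq:gram} holds for all pairs
$(y_j,y_k)$ and, for almost every $x$, for all pairs $(x,y_j)$. The linear
map $T:\CC^{p+1}\to\CC^{q+1}$ defined by $T\hat y_j:=v(y_j)$ preserves the
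Hermitian forms. For almost every $x$ the vector $w:=v(x)-T\hat x$ is
orthogonal to the image of $T$, and so
\[
\la w,w\ra=\la v(x),v(x)\ra-\la T\hat x,T\hat x\ra=0\,.
\]
The image of $T$ contains a positive vector, so its orthogonal complement
is negative definite. Hence $w=0$.

Thus $Tg^{-1}$ induces a holomorphic isometric embedding $F:\Hh p\to\Hh q$
whose continuous extension to the boundary agrees almost everywhere with
$\varphi$. For $\gamma\in\Gamma$, the holomorphic maps $F\circ\gamma$ and
$\rho(\gamma)\circ F$ then have the same boundary values, and so they are
equal.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:norm}}

By \eqref{eq:equiv} the form $\delta(\pi c_p)$ is $G$-invariant, hence a
multiple of $\omega_p$. We compare the two at the origin of the unit ball
model in $\CC^p$, on the pair $(e_1,ie_1)$, where $e_1$ is the first basis
vector. There $\omega_p(e_1,ie_1)=4$.

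In this model the lifts $(1,\xi)$ and $(1,\eta)$ of two boundary points
have Hermitian product $1-\xi\cdot\bar\eta$. Hence
\[
\pi c_p(\xi_0,\xi_1,\xi_2)=2\big(B(\xi_0,\xi_1)+B(\xi_1,\xi_2)+B(\xi_2,\xi_0)\big)\,,
\]
where
\[
B(\xi,\eta):=\arg(1-\xi\cdot\bar\eta)
=\sum_{k\geq1}\frac1k\Im\big((\bar\xi\cdot\eta)^k\big)
\]
and the series has uniformly bounded partial sums. Moreover
$e^\xi(x)=(1-|x|^2)^p\,|1-x\cdot\bar\xi|^{-2p}$, so that $e^\xi(0)=1$ and
$(de^\xi)_0(v)=2p\Re(v\cdot\bar\xi)$. The latter has mean zero in $\xi$, so
only the term $B(\xi_1,\xi_2)$ contributes to $\delta(\pi c_p)_0$. Writing
$\xi^{(1)}$ for the first coordinate of $\xi$, we obtain
\[
\delta(\pi c_p)_0(e_1,ie_1)
=8p^2\iint B(\xi,\eta)\,\Im\big(\bar\xi^{(1)}\eta^{(1)}\big)\,
d\nu_0(\xi)\,d\nu_0(\eta)\,.
\]
Averaging over the rotations $\eta\mapsto\lambda\eta$, $|\lambda|=1$,
removes the terms of the series with $k\geq2$. The term $k=1$ contributes
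$\frac12\big(\int|\xi^{(1)}|^2d\nu_0\big)^2=\frac1{2p^2}$ to the double
integral. Hence $\delta(\pi c_p)_0(e_1,ie_1)=4$. \qed

\end{document}
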